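\documentclass[a4paper, 11pt, abstract=true]{scrartcl}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}{Definition}
\newtheorem*{mainthm}{Theorem 2}

\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sinkhorn normal form for unitary matrices\\ from the Borsuk--Ulam theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Idel and Wolf showed that the rows and columns of any unitary matrix can be multiplied by phases so that each of them sums to one. They deduced this from the non-displaceability of the Clifford torus, a deep result of symplectic topology, and asked for an elementary argument. This note gives one. The phases are read off from a critical point of an explicit function built from two Cayley transforms, and that critical point exists by the Borsuk--Ulam theorem. Everything else in the proof is linear algebra and calculus.
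\end{abstract}

\section{Introduction}
A square matrix with positive entries becomes doubly stochastic after a suitable rescaling of its rows and columns, by a classical theorem of Sinkhorn \cite{sin64}. De Vos and De Baerdemacker \cite{vos14} conjectured, on the basis of numerical experiments, that unitary matrices behave in the same way when the scaling factors are phases.

The conjecture was settled by Idel and Wolf \cite{ide15}. They showed that it amounts to saying that the Clifford torus in $\mathbb{C}P^{n-1}$ meets each of its unitary images, and then invoked the theorem that no Hamiltonian isotopy displaces this torus. That theorem is due to Biran, Entov and Polterovich \cite{bir04} and to Cho \cite{cho04}, and both proofs rest on Floer theory. Later approaches to non-displaceability use symplectic quasi-states \cite{ent06}, microlocal sheaf theory \cite{tam08}, or the quasimorphism obtained from Givental's nonlinear Maslov index \cite{giv90,ben07,bor15}. For the matrix statement itself, direct proofs are known for $n=2$ \cite{vos14} and $n=3$ \cite{fuh15}. We know of no earlier elementary proof for general $n$, as requested in the conclusion of \cite{ide15}.

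Our aim is to supply such a proof. In section \ref{sec:proof} we obtain the theorem of Idel and Wolf in full:
\begin{mainthm}
Let $n\geq 1$ and $U\in U(n)$. Then there are diagonal unitaries $L,R\in U(n)$ such that every row and every column of $A:=LUR$ sums to one.
\end{mainthm}
As in \cite{ide15}, the task is to find a vector $v\neq 0$ such that all entries of $v$ and $Uv$ have the same modulus. Our main step is to replace this by a symmetric problem for two unitaries $U,V$: find $v,w\neq 0$ with
\begin{align}\label{eqn:four}
	|(Uv)_j|=|v_j|=|w_j|=|(Vw)_j|\qquad (j=1,\ldots,n).
\end{align}
Here the moduli are not prescribed, and a solution is given by a critical point of a simple function on a compact manifold. If $V$ is the cyclic shift, the last equality forces the moduli to be independent of $j$.

The only result we quote is the Borsuk--Ulam theorem. The way we use it is modelled on the generating function method of Givental \cite{giv90} and Th\'eret \cite{the98}, although none of that theory is needed. Section \ref{sec:relation} describes the connection.

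\section{Existence of the normal form}\label{sec:proof}
We first turn \eqref{eqn:four} into a critical point problem for two Hermitian matrices, which will later be the Cayley transforms of the two unitaries. Two textbook facts, on the Cayley transform and on deforming sublevel sets, are proved in appendix \ref{sec:prel}.

Write $\ip{x}{y}=\sum_j\overline{x}_jy_j$ and consider the product of a torus and a sphere
\begin{align*}
	\mathcal{M}:=\{(D,x,y)\mid D\in U(n)\text{ diagonal},\ x,y\in\mathbb{C}^n,\ \|x\|^2+\|y\|^2=1\}.
\end{align*}
With the product metric, this is a closed Riemannian manifold on which $\sigma(D,x,y):=(D,-x,-y)$ is an isometry.
\begin{dfn}
For Hermitian $n\times n$ matrices $H,K$ and $t\in\mathbb{R}$, define $Q_t:\mathcal{M}\to\mathbb{R}$ by
\begin{align}\label{eqn:Q}
	Q_t(D,x,y):=\ip{x}{Hx}-\ip{y}{Ky}+t+2\sqrt{1+t^2}\,\re\ip{x}{Dy}.
\end{align}
\end{dfn}
These functions are $\sigma$-invariant. The coefficient $\sqrt{1+t^2}$ is chosen to make the following true:
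\begin{lem}\label{lem:reform}
Let $(D,x,y)$ be a critical point of $Q_t$ with $Q_t(D,x,y)=0$. Then for each $j$ the four numbers $(x\pm iHx)_j$ and $(y\pm iKy)_j$ have the same modulus.
\end{lem}
\begin{proof}
Put $s:=\sqrt{1+t^2}$ and $\rho_j:=\overline{x}_jD_{jj}y_j$. The derivative of $Q_t$ with respect to the argument of $D_{jj}$ is $-2s\im\rho_j$, so $\rho_j$ is real.

For fixed $D$, the function $Q_t$ is the restriction to the unit sphere of the quadratic form of the Hermitian matrix
\begin{align*}
	\begin{pmatrix} tI+H & sD\\ sD^{\dagger} & tI-K\end{pmatrix}.
\end{align*}
A critical point of such a restriction is an eigenvector, and the critical value is its eigenvalue. Hence $(x,y)$ lies in the kernel:
\begin{align}\label{eqn:kernel}
	Hx=-tx-sDy,\qquad Ky=ty+sD^{\dagger}x.
\end{align}
In particular $\overline{x}_j(Hx)_j=-t|x_j|^2-s\rho_j$ and $\overline{y}_j(Ky)_j=t|y_j|^2+s\rho_j$ are real. Together with \eqref{eqn:kernel} and $1+t^2=s^2$, this gives
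\begin{align*}
	|(x\pm iHx)_j|^2&=|x_j|^2+|(Hx)_j|^2=s^2\left(|x_j|^2+|y_j|^2\right)+2st\rho_j,\\
	|(y\pm iKy)_j|^2&=|y_j|^2+|(Ky)_j|^2=s^2\left(|x_j|^2+|y_j|^2\right)+2st\rho_j.\qedhere
\end{align*}
\end{proof}

To find such a critical point, we show that the set $\{Q_t<0\}$ has to change its shape as $t$ varies. The change is detected by the following classical result.
\begin{thm}[Borsuk--Ulam \cite{bor33}; see \cite{mat03}, theorem 2.1.1]\label{thm:bu}
Every continuous map $g:\mathbb{S}^m\to\mathbb{R}^m$ with $g(-p)=-g(p)$ for all $p$ has a zero.
\end{thm}

\begin{lem}\label{lem:exist}
Suppose that $\ip{\xi}{(H-K)\xi}<0$ for some $\xi\in\mathbb{C}^n$. Then $0$ is a critical value of $Q_t$ for some $t\in\mathbb{R}$.
\end{lem}
\begin{proof}
Define $f:\mathcal{M}\to\mathbb{C}^n$ by $f(D,x,y):=x-Dy$, so that $f\circ\sigma=-f$. We have
\begin{align*}
	Q_t=a+t+\sqrt{1+t^2}\;b,
\end{align*}
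where $a:=\ip{x}{Hx}-\ip{y}{Ky}$ and $b:=2\re\ip{x}{Dy}=1-\|f\|^2\in[-1,1]$. Fix $t_1>\max_{\mathcal{M}}|a|$. Since $b=1$ at the zeros of $f$,
\begin{align}\label{eqn:high}
	f\text{ has no zero on }\{Q_{t_1}<0\}.
\end{align}

Next consider
\begin{align*}
	\Sigma:=\{(I,x,y)\in\mathcal{M}\mid x+y\in\mathbb{R}\xi\}.
\end{align*}
This is the unit sphere of a real vector space of dimension $2n+1$, so $\Sigma\cong\mathbb{S}^{2n}$, with $\sigma$ as its antipodal map. Fix a point of $\Sigma$ and let $t\to-\infty$. If $x\neq y$, then $b<1$ and $Q_t\to-\infty$. If $x=y$, then $b=1$ and $x$ is a nonzero multiple of $\xi$, so $Q_t\to\ip{x}{(H-K)x}<0$. Thus the open sets $\{Q_t<0\}$ cover $\Sigma$. They are nested, because $|b|\leq 1$ makes $Q_t$ increasing in $t$. By compactness there is a $t_0$ with
\begin{align}\label{eqn:low}
	\Sigma\subset\{Q_{t_0}<0\}.
\end{align}

Assume now that $0$ is a critical value of no $Q_t$. Then a rescaled gradient flow (proposition \ref{prop:flow}) gives a continuous map $\Phi:\mathcal{M}\to\mathcal{M}$ that commutes with $\sigma$ and sends $\{Q_{t_0}<0\}$ into $\{Q_{t_1}<0\}$. By \eqref{eqn:high} and \eqref{eqn:low}, the odd map $f\circ\Phi:\Sigma\to\mathbb{C}^n\cong\mathbb{R}^{2n}$ has no zero. This contradicts theorem \ref{thm:bu}.
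\end{proof}

It remains to apply the two lemmas to the given unitary and the cyclic shift.
\begin{thm}[\cite{ide15}]\label{thm:main}
Let $n\geq 1$ and $U\in U(n)$. Then there are diagonal unitaries $L,R\in U(n)$ such that every row and every column of $A:=LUR$ sums to one.
\end{thm}
\begin{proof}
Let $V$ be the cyclic shift, $(Vw)_j:=w_{j+1}$ with indices modulo $n$. Choose $\alpha,\beta\in\mathbb{C}$ of modulus one such that $\alpha U\neq\beta V$ and neither matrix has the eigenvalue $-1$. Their Cayley transforms (proposition \ref{prop:cayley}) are Hermitian matrices $H\neq K$ with
\begin{align*}
	\alpha U(I-iH)=I+iH,\qquad \beta V(I-iK)=I+iK.
\end{align*}
One of $H-K$ and $K-H$ has a negative eigenvalue, so lemma \ref{lem:exist} applies to $(H,K)$ or to $(K,H)$. The conclusion of lemma \ref{lem:reform} is symmetric in $(H,x)$ and $(K,y)$, so in both cases it holds for some $(x,y)\neq(0,0)$. For $v:=(I-iH)x$ and $w:=(I-iK)y$ it reads
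\begin{align*}
	|(Uv)_j|=|v_j|=|w_j|=|w_{j+1}|\qquad(j=1,\ldots,n).
\end{align*}
This common modulus is independent of $j$. It is nonzero because $I-iH$ and $I-iK$ are invertible, so after rescaling we may take it to be one.

Then $R:=\diag(v_1,\ldots,v_n)$ and $L:=\diag((Uv)_1,\ldots,(Uv)_n)^{-1}$ are unitary, and $A=LUR$ fixes $e:=(1,\ldots,1)^T$. Hence all row sums of $A$ are one. Since $A$ is unitary, also $A^{\dagger}e=e$, and complex conjugation gives $A^Te=e$. Hence all column sums are one.
\end{proof}

\section{Relation to the symplectic approach}\label{sec:relation}
This section explains where \eqref{eqn:Q} comes from and is not needed for the proof. Let $H,K$ be the Cayley transforms of unitaries $U,V$, and let $(x,y)\neq(0,0)$ solve \eqref{eqn:kernel}. With $v=x-iHx$, $w=y-iKy$ and $\omega:=(1+it)/\sqrt{1+t^2}$, substitution gives $v=i\omega Dw$ and $DVw=i\omega Uv$. Therefore
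\begin{align*}
	U^{\dagger}DVD^{\dagger}v=\frac{t-i}{t+i}\,v.
\end{align*}
So $t$ parametrizes an eigenvalue, which goes once around the unit circle as $t$ runs through $\mathbb{R}$. In symplectic language, the terms of $Q_t$ are the quadratic generating functions of two unitaries and of a scalar rotation, and $D$ is an auxiliary variable.

The idea of composing with a full turn of scalar rotations, and of finding critical points from the resulting change in the equivariant topology of sublevel sets, belongs to Givental \cite{giv90} and Th\'eret \cite{the98}. See \cite{gra17} for a detailed account. Torus parameters also appear as additional variables in Givental's work on toric manifolds \cite{giv95}. These works treat nonlinear maps, which are cut into many small steps, and they measure the change by a cohomological index or by equivariant cohomology. The route from Givental's index to non-displaceability then goes through its quasimorphism property \cite{ben07,bor15}.

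What we add is the symmetric problem \eqref{eqn:four} and the choice of the cyclic shift. Since the torus acts on $V$ by conjugation, the spectrum of $DVD^{\dagger}$ does not move, and the single formula $DKD^{\dagger}$ gives its Cayley transform for all $D$. No subdivision is needed, and the topology reduces to the two observations \eqref{eqn:high} and \eqref{eqn:low}.

\section{Conclusion}
We have derived the Sinkhorn normal form of an arbitrary unitary matrix from the Borsuk--Ulam theorem. The vector $Uv$ constructed above represents a point in the intersection of the Clifford torus with its image under $U$, so this also gives the elementary proof of that intersection asked for in \cite{ide15}. The argument uses the linearity of $U$ throughout. It does not recover non-displaceability under all Hamiltonian isotopies, nor Cho's lower bound of $2^{n-1}$ points for transversal intersections \cite{cho04}. Like the original proof, it shows existence only and says nothing about the convergence of the iteration proposed in \cite{vos14}.

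\appendix

\section{Elementary preliminaries}\label{sec:prel}
Both facts below are standard. We include their proofs so that theorem \ref{thm:bu} remains the only result taken from the literature.

\subsection{The Cayley transform}
\begin{prop}\label{prop:cayley}
If $W\in U(n)$ does not have the eigenvalue $-1$, there is a Hermitian matrix $H$, the \emph{Cayley transform} of $W$, with $W=(I+iH)(I-iH)^{-1}$.
\end{prop}
\begin{proof}
In an orthonormal eigenbasis, $W=\diag(e^{i\theta_k})$ with $|\theta_k|<\pi$. Take $H:=\diag(\tan(\theta_k/2))$ in the same basis.
\end{proof}

\subsection{Deformation of sublevel sets}
\begin{prop}\label{prop:flow}
Let $\sigma$ be an isometry of a closed Riemannian manifold $\mathcal{M}$, and let $(t,p)\mapsto Q_t(p)$ be a smooth real function on $\mathbb{R}\times\mathcal{M}$ with $Q_t\circ\sigma=Q_t$. Suppose that $0$ is a critical value of no $Q_t$. Then for any $t_0,t_1\in\mathbb{R}$ there is a continuous map $\Phi:\mathcal{M}\to\mathcal{M}$ that commutes with $\sigma$ and sends $\{Q_{t_0}<0\}$ into $\{Q_{t_1}<0\}$.
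\end{prop}
\begin{proof}
By assumption $N_t:=\|\nabla Q_t\|^2+Q_t^2$ never vanishes, so
\begin{align*}
	X_t:=-\frac{\partial_tQ_t}{N_t}\,\nabla Q_t
\end{align*}
is a smooth, $\sigma$-invariant, time-dependent vector field. Since $\mathcal{M}$ is closed, its flow exists for all times. The flow map $\Phi$ from time $t_0$ to time $t_1$ is continuous, and it commutes with $\sigma$ by uniqueness of solutions. Along a flow line $p(t)$, the function $q(t):=Q_t(p(t))$ satisfies
\begin{align*}
	q'=\partial_tQ_t\left(1-\frac{\|\nabla Q_t\|^2}{N_t}\right)=h\,q,\qquad\text{where } h(t):=\frac{Q_t\,\partial_tQ_t}{N_t}(p(t)).
\end{align*}
Hence $q(t_1)=q(t_0)\exp\int_{t_0}^{t_1}h(t)\,dt$ has the same sign as $q(t_0)$.
\end{proof}

\end{document}
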